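\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Kmin}{\overline K_{\min}}
\newcommand{\Kmax}{\overline K_{\max}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\title{A SHORT PROOF OF THE OPTIMAL DIFFERENTIABLE SPHERE THEOREM FOR COMPLETE SUBMANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Xu and Gu proved that an oriented complete submanifold $M^n$ of a space form $F^{n+p}(c)$, $c\ge0$, is diffeomorphic to $S^n$ when $\sup_M\big(S-\frac{n^2H^2}{n-1}-2c\big)<0$. We give a short proof that treats all dimensions $n\ge3$ at once and takes from the theory of the Ricci flow only Hamilton's general convergence criterion. The main step is a single explicit family of invariant curvature cones, checked by one direct computation. It replaces the B\"ohm--Wilking construction and the convergence theorems built on it. Stable currents and the generalized Poincar\'e conjecture are not used. The argument also proves the theorem of Xu and Gu for an arbitrary ambient manifold.
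\end{abstract}

\section*{1. Introduction}

A basic question in submanifold geometry is how small the second fundamental form must be in order to force a submanifold to be a sphere. Let $M^n$, $n\ge2$, be a connected submanifold of a Riemannian manifold $N^{n+p}$. We write $S$ for the squared norm of its second fundamental form and $H$ for its mean curvature. The simply connected space form of curvature $c$ is $F^{n+p}(c)$.

In 1973, Lawson and Simons \cite{LS} obtained a topological sphere theorem for submanifolds of a sphere by ruling out stable currents. Shiohama and Xu \cite{SX} found a sharp version involving $H$. In 2010, Xu and Gu \cite{XG} determined the smooth structure under the condition $S<2c+\frac{n^2H^2}{n-1}$. Their proof uses stable currents, the Shiohama--Xu theorem (and through it the generalized Poincar\'e conjecture), Hamilton's theorem \cite{H82} for $n=3$, and the following theorem of Brendle \cite{B08}.

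\head{Theorem A.} \emph{If $M^n$ is compact, $n\ge4$, and $M\times\mathbb R$ has positive isotropic curvature, then $M$ is diffeomorphic to a spherical space form.}
\medskip

A second proof, for $n\ge4$ only, comes from the work of Andrews and Baker \cite{AB,Ba} on the mean curvature flow in higher codimension.

\head{Theorem B.} \emph{If $M^n\subset F^{n+p}(c)$ is compact, $n\ge4$, $c\ge0$ and $S<2c+\frac{n^2H^2}{n-1}$, then the mean curvature flow takes $M$ to a round point or to a totally geodesic sphere.}
\medskip

In both proofs most of the work lies in the convergence theorem. Theorem B needs the full sequence of pinching, integral and gradient estimates for the mean curvature flow. Theorem A rests on the work of Brendle and Schoen \cite{BS}, which in turn rests on a construction of B\"ohm and Wilking \cite{BW}. There one conjugates Hamilton's ODE by a two-parameter family of linear maps and then joins two separately verified families of invariant cones. The later treatments of Ni and Wolfson \cite{NW} and of Wilking \cite{W} also quote this construction. This suggests the following problem.

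\head{Problem 1.1.} \emph{Is there a short proof of the Xu--Gu theorem that relies on none of these convergence theorems?}
\medskip

We give such a proof for the three principal results of \cite{XG}, numbered here as they are there. The second is the main theorem. Let $\Kmin$ and $\Kmax$ be the least and the greatest sectional curvature of $N$ at the point in question.

\head{Theorem 1.1.} \emph{A complete submanifold $M^n$ of a Riemannian manifold $N^{n+p}$ on which
$$S<\frac83\Big(\Kmin-\frac14\Kmax\Big)+\frac{n^2H^2}{n-1}$$
is diffeomorphic to a spherical space form or to $\mathbb R^n$. If it is simply connected, it is therefore diffeomorphic to $S^n$ or $\mathbb R^n$.}

\head{Theorem 1.2.} \emph{An oriented complete submanifold $M^n$ of $F^{n+p}(c)$, $c\ge0$, with
$$\sup_M\Big(S-\frac{n^2H^2}{n-1}-2c\Big)<0$$
is diffeomorphic to $S^n$. For $n\ge3$ orientability need not be assumed.}
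\medskip

Following \cite{XG}, let $I(M)$ be the supremum of
$$\inf_M\Big[\scal-\frac{n^2(n-2)}{n-1}H^2-(n+1)(n-2)c\Big]$$
over all isometric embeddings of $M$ into space forms $F^{n+p}(c)$ with $c\ge0$.

\head{Theorem 1.3.} \emph{An oriented complete Riemannian manifold $M^n$ with $I(M)>0$ is diffeomorphic to $S^n$.}
\medskip

The new ingredient is Lemma 3.1. For an explicit function $\ve(\kappa)$, it shows that Hamilton's ODE points strictly into the cone
$$\Ric\ge\kappa\,\scal\,g,\qquad R\ge\Big(\kappa\,\Ric-\frac{\kappa^2-\ve}{2}\,\scal\,g\Big)\odot g,$$
where $\odot$ is the Kulkarni--Nomizu product. As $\kappa$ runs from $0$ to $1/n$, these cones pass from nonnegative curvature to constant curvature. The idea of such a family, and the general shape of the two inequalities, are due to B\"ohm and Wilking. With the coefficients chosen here one family suffices, no conjugation is needed, and each inequality is checked in a few lines.

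\head{Remark 1.1.} The proof still uses the Ricci flow, through Lemma 2.1. That lemma is the analytic step which also underlies Theorem A, and it does not say that any particular curvature condition is preserved or improved. Every other result we quote is classical. Known lemmas are credited where they occur and are proved in full.

\section*{2. Notation and lemmas}

In Sections 2 and 3 we assume $n\ge3$. Let $g$ be the inner product of $\mathbb R^n$ and $\{e_i\}$ an orthonormal basis. An algebraic curvature tensor $R$ is regarded as a symmetric bilinear form on $\Lambda^2\mathbb R^n$, in which the $e_i\wedge e_j$, $i<j$, are orthonormal. Our sign is such that $R_{ijij}$ is a sectional curvature. All tensors are extended complex multilinearly. For symmetric forms $A,B$ on $\mathbb R^n$ put
$$(A\odot B)_{ijkl}=A_{ik}B_{jl}+A_{jl}B_{ik}-A_{il}B_{jk}-A_{jk}B_{il},\qquad
(R*A)_{ik}=\sum_{u,v}R_{iukv}A_{uv}.$$
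Thus $R*g=\Ric$. If $A$ and $B$ are diagonal with entries $a_i$ and $b_i$, then $e_i\wedge e_j$ is an eigenvector of $A\odot B$ with eigenvalue $a_ib_j+a_jb_i$.

Up to a constant rescaling of time, Hamilton's ODE \cite{H86} is $\dot R=Q(R)$, where $Q(R)$ is the algebraic curvature tensor
\begin{equation}\label{Q}
Q(R)_{ijkl}=\sum_{u,v}\Big(\frac12R_{ijuv}R_{kluv}+R_{iukv}R_{julv}-R_{iulv}R_{jukv}\Big).
\end{equation}
Its contractions are given by the standard formulas
\begin{equation}\label{traces}
\Ric(Q(R))=R*\Ric,\qquad \scal(Q(R))=|\Ric|^2.
\end{equation}

Let $\Sigma$ be the compact set of bivectors $z\wedge w$, where $z,w\in\mathbb C^n$ are orthonormal for the Hermitian product. The numbers $R(\omega,\bar\omega)$, $\omega\in\Sigma$, are the \emph{complex sectional curvatures} of $R$. Let $\mathcal K$ be the cone on which they are all nonnegative. They include the ordinary sectional curvatures, which determine $R$. Hence $\scal>0$ on $\mathcal K\setminus\{0\}$, and $\mathcal K_1=\mathcal K\cap\{\scal=1\}$ is compact.

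We quote Hamilton's convergence criterion \cite[\S5]{H86} in the form given in \cite[Theorem 5.23]{B10}; see also \cite[\S5]{BW}.

\head{Lemma 2.1.} \emph{Let $Z$ be a closed, convex, $O(n)$-invariant set of algebraic curvature tensors which is preserved by $\dot R=Q(R)$. Suppose that, for each $\delta\in(0,1)$, the elements of $Z$ whose sectional curvatures violate $0\le\delta K_{\max}\le K_{\min}$ form a bounded set. If a compact manifold $M^n$, $n\ge3$, has positive scalar curvature and all its curvature tensors lie in $Z$, then the normalized Ricci flow converges to a metric of constant positive curvature on $M$.}
\medskip

The next identity is implicit in \cite{BW} and appears in \cite{B18}.

\head{Lemma 2.2.} \emph{Let $A$ be diagonal with entries $a_i$, and let $L=A\odot g$. For every algebraic curvature tensor $R$,
\begin{equation}\label{mixed}
Q(R-L)=Q(R)-\Ric\odot A-(R*A)\odot g+Q(L).
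\end{equation}
Moreover, $e_i\wedge e_j$ is an eigenvector of $Q(L)$ with eigenvalue}
\begin{equation}\label{QL}
\sum_{k=1}^n(a_i+a_k)(a_j+a_k)-(a_i+a_j)^2.
\end{equation}

\head{Proof.} We have $L_{ijkl}=(a_i+a_j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$. Put $\sigma=a_i+a_j+a_k+a_l$ and collect the terms of $Q(R+L)_{ijkl}$ that are bilinear in $R$ and $L$. The first product in \eqref{Q} contributes $\sigma R_{ijkl}$. The second contributes
$$\delta_{jl}\big(a_j\Ric_{ik}+(R*A)_{ik}\big)+\delta_{ik}\big(a_i\Ric_{jl}+(R*A)_{jl}\big)+\sigma R_{iljk}.$$
The third contributes the negative of this expression with $k$ and $l$ exchanged. The multiples of $\sigma$ cancel by the Bianchi identity, leaving $\Ric\odot A+(R*A)\odot g$. This proves \eqref{mixed}.

Taking $R=L$ in \eqref{mixed} shows that $Q(L)$ is diagonal. By \eqref{Q} its entries are $(a_i+a_j)^2+\sum_{k\ne i,j}(a_i+a_k)(a_j+a_k)$, which equals \eqref{QL}.\done

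The invariance of $\mathcal K$ goes back to Brendle and Schoen \cite{BS} and Nguyen \cite{Ng}. We use the second variation argument of \cite{NW,W}.

\head{Lemma 2.3.} \emph{If $P\in\mathcal K$, $\omega=z\wedge w\in\Sigma$ and $P(\omega,\bar\omega)=0$, then $Q(P)(\omega,\bar\omega)\ge0$.}

\head{Proof.} For $x,y\in\mathbb C^n$ and $t\in\mathbb C$ let $\omega_t=(z+tx)\wedge(w+ty)$. The function $P(\omega_t,\overline{\omega_t})$ has a minimum at $t=0$. Applying $\partial_t\partial_{\bar t}$ there gives $P(\xi,\bar\xi)\ge0$ for $\xi=x\wedge w+z\wedge y$. So the Hermitian form defined by $P$ is positive semidefinite on $z\wedge\mathbb C^n+w\wedge\mathbb C^n$. Let $G$ and $G'$ be its Gram matrices on the two lists
\begin{gather*}
(z\wedge e_1,\dots,z\wedge e_n,\ w\wedge e_1,\dots,w\wedge e_n),\\
(w\wedge e_1,\dots,w\wedge e_n,\ -z\wedge e_1,\dots,-z\wedge e_n).
\end{gather*}
Both are positive semidefinite, so $\sum G_{ab}G'_{ab}=\mathrm{tr}(G\,\overline{G'})\ge0$. By \eqref{Q},
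$$2Q(P)(\omega,\bar\omega)=\sum_{u,v}|P(z,w,e_u,e_v)|^2+\sum_{a,b}G_{ab}G'_{ab}\ge0,$$
as claimed.\done

\section*{3. Sphere theorem for complex sectional curvature}

For $0\le\kappa\le1/n$ set
$$\ve=\ve(\kappa)=\frac{\kappa^4}{1-(n-1)\kappa-\kappa^2}.$$
The denominator equals $(n-1)\kappa^2+(1-n\kappa)(1+\kappa)$. Hence $\ve$ is continuous, and
\begin{equation}\label{eps}
\ve(0)=0,\qquad \ve\Big(\frac1n\Big)=\frac1{n^2(n-1)},\qquad 0<(n-1)\ve<\kappa^2\ \text{ for }0<\kappa<\frac1n.
\end{equation}
To a curvature tensor $R$ we attach three tensors, each linear in $R$:
\begin{align*}
Y&=\Ric-\kappa\,\scal\,g,\\
A&=\kappa\,\Ric-\tfrac12(\kappa^2-\ve)\,\scal\,g=\kappa Y+\tfrac12(\kappa^2+\ve)\,\scal\,g,\\
P&=R-A\odot g.
\end{align*}
Let $\Lambda_\kappa$ be the compact set of linear functionals $R\mapsto Y(v,v)$ and $R\mapsto P(\omega,\bar\omega)$, where $v\in\mathbb R^n$ is a unit vector and $\omega\in\Sigma$. Put
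$$f_\kappa(R)=\min_{\ell\in\Lambda_\kappa}\ell(R).$$
This function is continuous in $(\kappa,R)$. As a function of $R$ it is concave, positively homogeneous and $O(n)$-invariant. The cone $\{f_\kappa\ge0\}$ is given by $Y\ge0$ and $P\in\mathcal K$.

\head{Lemma 3.1.} \emph{Let $0<\kappa<1/n$, $R\ne0$ and $f_\kappa(R)\ge0$. Then $R\in\mathcal K$, and $\ell(Q(R))>0$ for every $\ell\in\Lambda_\kappa$ with $\ell(R)=0$.}

\head{Proof.} The trace of $Y\ge0$ gives $\scal\ge0$. Hence $A\ge0$ and $R=P+A\odot g\in\mathcal K$. We may therefore assume $\scal=1$. Diagonalize $\Ric$, with eigenvalues $r_i$. The eigenvalues of $Y$ are $y_i=r_i-\kappa\ge0$, and those of $A$ satisfy
\begin{equation}\label{a}
a_i+a_k=(\kappa y_i+\ve)+\kappa r_k\ge\kappa^2+\ve.
\end{equation}
A dot will denote the derivative along $\dot R=Q(R)$.

\smallskip
(i) Suppose $Y(v,v)=0$. Then $v$ is an eigenvector of $Y$, so we may take $v=e_1$, with $y_1=0$ and $r_1=\kappa$. From $P\in\mathcal K$ and \eqref{a} we get $R_{1j1j}\ge\kappa r_j+\ve$ for $j\ge2$. Using \eqref{traces} and $\sum r_jy_j=|\Ric|^2-\kappa$, we find
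\begin{align*}
\dot Y_{11}&=\sum_jR_{1j1j}(\kappa+y_j)-\kappa|\Ric|^2\\
&\ge\kappa^2+\sum_j(\kappa r_j+\ve)y_j-\kappa|\Ric|^2=\ve(1-n\kappa)>0.
\end{align*}

(ii) Suppose $P(\omega,\bar\omega)=0$. By Lemma 2.3 it is enough to show that $D=\dot P-Q(P)$ is positive definite. Formula \eqref{mixed} gives
$$D=\Ric\odot A+(R*A-\dot A)\odot g-Q(A\odot g).$$
By \eqref{traces}, the terms $\kappa R*\Ric$ cancel in the middle bracket:
$$R*A-\dot A=\tfrac12(\kappa^2-\ve)\big(|\Ric|^2g-\Ric\big).$$
So $D$ is diagonal in the basis $e_i\wedge e_j$. By \eqref{QL}, \eqref{a} and $\sum r_k=1$, its eigenvalues are
\begin{align*}
D_{ij}={}&2\kappa r_ir_j+(\kappa^2-\ve)\big(|\Ric|^2-r_i-r_j\big)+(a_i+a_j)^2\\
&-\Big[n(\kappa y_i+\ve)(\kappa y_j+\ve)+\kappa^2(y_i+y_j)+2\kappa\ve+\kappa^2|\Ric|^2\Big].
\end{align*}
Substituting $r_i=y_i+\kappa$ and $r_j=y_j+\kappa$, we obtain
$$D_{ij}=\kappa(2-n\kappa)y_iy_j+\ve(1-n\kappa)(y_i+y_j)+(a_i+a_j)^2-n\ve^2-\ve|\Ric|^2.$$
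The first two terms are nonnegative. The $r_k$ are at least $\kappa$ and have sum $1$, so
$$|\Ric|^2\le\max_kr_k\le1-(n-1)\kappa=\kappa^2+\kappa^4/\ve.$$
Together with \eqref{a} and \eqref{eps}, this yields
$$D_{ij}\ge(\kappa^2+\ve)^2-n\ve^2-\ve\kappa^2-\kappa^4=\ve\big(\kappa^2-(n-1)\ve\big)>0,$$
which proves the lemma.\done

We can now reprove the following theorem of Brendle and Schoen \cite{BS}, stated as in \cite{NW}. The passage from cones to a set $Z$ by successive translations adapts the argument of \cite[\S4]{BW} and \cite{BS}.

\head{Theorem 3.1.} \emph{A compact manifold $M^n$, $n\ge3$, with positive complex sectional curvature admits a metric of constant positive curvature.}

\head{Proof.} Say that $f_\kappa$ \emph{increases at} $R$ if $\ell(Q(R))>0$ for all $\ell\in\Lambda_\kappa$ with $\ell(R)=f_\kappa(R)$. Since $\Lambda_\kappa$ is compact, the least of these numbers $\ell(Q(R))$ is the right derivative of $f_\kappa$ along the ODE. So a solution cannot fall below a level of $f_\kappa$ if $f_\kappa$ increases wherever the solution meets that level.

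The curvature tensors of $M$, taken in all orthonormal frames, form a compact set on which $f_0>0$. Choose $\kappa_0\in(0,1/n)$ and $m>0$ such that, on this set, $f_{\kappa_0}\ge0$ and $f_\kappa\ge-m$ for all $\kappa\in[0,1/n]$.

For every compact interval $J\subset(0,1/n)$ there is a $\delta>0$ such that
\begin{equation}\label{near}
\kappa\in J,\ \ R\in\mathcal K\setminus\{0\},\ \ |f_\kappa(R)|\le\delta\,\scal
\quad\Longrightarrow\quad f_\kappa\text{ increases at }R.
\end{equation}
Otherwise a limit of counterexamples $(\kappa,R,\ell)$ with $R\in\mathcal K_1$ would contradict Lemma 3.1. Cut $[\kappa_0,1/n)$ into consecutive compact intervals $J$, and subdivide each finely, using the uniform continuity of $f$ on $J\times\mathcal K_1$. This gives $\kappa_0<\kappa_1<\cdots\to1/n$ and numbers $\delta_j>0$ such that \eqref{near} holds with $(\kappa,\delta)=(\kappa_j,\delta_j)$, and
$$|f_{\kappa_j}-f_{\kappa_{j-1}}|\le\tfrac12\delta_j\,\scal\quad\text{on }\mathcal K\qquad(j\ge1).$$
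Define
$$Z_0=\{f_{\kappa_0}\ge0\},\qquad Z_j=Z_{j-1}\cap\{f_{\kappa_j}\ge-2^jm\},\qquad Z=\bigcap_jZ_j.$$
These sets are closed, convex and $O(n)$-invariant, and they contain the curvature tensors of $M$.

By Lemma 3.1, and because $0$ is a stationary point, $Z_0$ lies in $\mathcal K$ and is preserved by the ODE. Suppose that $Z_{j-1}$ is preserved. If $R\in Z_{j-1}$ and $f_{\kappa_j}(R)=-2^jm$, then $f_{\kappa_{j-1}}(R)\ge-2^{j-1}m$ gives
$$|f_{\kappa_j}(R)|=2^jm\le2\big(f_{\kappa_{j-1}}(R)-f_{\kappa_j}(R)\big)\le\delta_j\,\scal.$$
Thus $f_{\kappa_j}$ increases at $R$, and $Z_j$ is preserved. It follows that $Z$ is preserved.

Finally, let $R_i\in Z$ with $|R_i|\to\infty$, so that $\scal(R_i)\to\infty$. Let $R\in\mathcal K_1$ be any limit point of $R_i/\scal(R_i)$. By homogeneity $f_{\kappa_j}(R)\ge0$ for every $j$, and hence $f_{1/n}(R)\ge0$. For $\kappa=1/n$ the tensor $Y\ge0$ is traceless, so $Y=0$, and \eqref{eps} gives $A=g/(2n(n-1))$. Then $P\in\mathcal K$ has zero scalar curvature, so $P=0$. Thus $R$ has constant positive curvature. This verifies the boundedness hypothesis of Lemma 2.1, and the theorem follows.\done

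\section*{4. Differentiable sphere theorem for submanifolds}

Now let $M^n\subset N^{n+p}$, $n\ge2$, and let $R$ and $\overline R$ be the curvature tensors of $M$ and $N$. Write $h$ for the second fundamental form, $h_{ij}=h(e_i,e_j)$, and $h^\alpha$ for its components in an orthonormal normal frame. Set
$$\Theta=\frac12\Big(\frac{n^2H^2}{n-1}-S\Big)=\frac12\sum_\alpha\Big(\frac{(\mathrm{tr}\,h^\alpha)^2}{n-1}-|h^\alpha|^2\Big).$$
For real $t_1,\dots,t_n$ and $i\ne j$, the Cauchy--Schwarz inequality for the $n-1$ numbers $t_i+t_j$ and $t_k$ $(k\ne i,j)$ reads
\begin{equation}\label{chen}
2t_it_j\ge\frac1{n-1}\Big(\sum_kt_k\Big)^2-\sum_kt_k^2.
\end{equation}
This is Chen's inequality \cite{Ch}, which is also the starting point of \cite{XG}. We first apply it to each $h^\alpha$ in its own eigenbasis. The Weitzenb\"ock operator is estimated in the same manner in \cite{Sa,V}.

\head{Lemma 4.1.} \emph{At each point of $M$, $R(\omega,\bar\omega)\ge\overline R(\omega,\bar\omega)+\Theta$ for all $\omega\in\Sigma$.}

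\head{Proof.} The Gauss equation says that $R=\overline R+\frac12\sum_\alpha h^\alpha\odot h^\alpha$ on $TM$. If $h^\alpha$ has eigenvalues $t_i$, then $\frac12h^\alpha\odot h^\alpha$ has eigenvalues $t_it_j$, $i<j$. Bound these below by \eqref{chen} and sum over $\alpha$.\done

The next lemma is the averaging argument of Lawson and Simons \cite{LS} and Xin \cite{Xin}, which we need only for a smooth closed curve.

\head{Lemma 4.2.} \emph{If $M^n\subset F^{n+p}(c)$ is compact, $n\ge3$, $c\ge0$ and $c+\Theta>0$, then $M$ is simply connected.}

\head{Proof.} Otherwise some closed geodesic $\gamma$ minimizes length in a nontrivial free homotopy class. Let $e_1$ be its unit tangent. Regard $F^{n+p}(c)$ as a Euclidean space $E$ or as a round sphere in $E$. For $v\in E$, let $V$ be the orthogonal projection of $v$ to $e_1^\perp\cap TM$. This is a smooth periodic field along $\gamma$.

Locally, complete $e_1$ to a parallel orthonormal frame of $TM$. For $j\ge2$ the derivative of $e_j$ in $E$ is $h_{1j}$, because a round sphere is umbilic and $e_j\perp e_1$. Therefore
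$$V=\sum_{j\ge2}\langle v,e_j\rangle e_j,\qquad \nabla_{e_1}V=\sum_{j\ge2}\langle v,h_{1j}\rangle e_j.$$
Sum the second variations $\int_\gamma\big(|\nabla_{e_1}V|^2-R(e_1,V,e_1,V)\big)\ge0$ over an orthonormal basis of vectors $v$. By the Gauss equation,
\begin{equation}\label{second}
0\le\int_\gamma\ \sum_{j\ge2}\big(2|h_{1j}|^2-\langle h_{11},h_{jj}\rangle-c\big).
\end{equation}
On the other hand, \eqref{chen} applied to the diagonal entries of each $h^\alpha$ gives
$$\langle h_{11},h_{jj}\rangle\ge\Theta+\sum_{k<l}|h_{kl}|^2\ge\Theta+\sum_{l\ge2}|h_{1l}|^2\qquad(j\ge2).$$
So the integrand in \eqref{second} is at most $-(n-1)(c+\Theta)-(n-3)\sum_{l\ge2}|h_{1l}|^2$. This is negative, a contradiction.\done

\head{Proof of Theorem 1.1.} We first bound the complex sectional curvature of $N$ by the usual argument (see \cite{BS,NW}). Let $\omega=z\wedge w\in\Sigma$. A unitary change of the pair $z,w$ does not affect $\overline R(\omega,\bar\omega)$. By Takagi's factorization of a complex symmetric matrix, we may thus assume that $g(z,w)=0$ and that $g(z,z)$ and $g(w,w)$ are real. Then $z=x_1+ix_2$ and $w=x_3+ix_4$, where the real vectors $x_a$ are mutually orthogonal, possibly zero, and $|x_1|^2+|x_2|^2=|x_3|^2+|x_4|^2=1$. In particular $|x_1||x_2||x_3||x_4|\le\frac14$.

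Berger's inequality \cite{Be} states that $|\overline R_{1234}|\le\frac23(\Kmax-\Kmin)$ on orthonormal four-frames. With the Bianchi identity it gives
\begin{align*}
\overline R(\omega,\bar\omega)&=\sum_{a=1,2}\ \sum_{b=3,4}\overline R(x_a,x_b,x_a,x_b)-2\overline R(x_1,x_2,x_3,x_4)\\
&\ge\Kmin-\frac13(\Kmax-\Kmin)=\frac43\Big(\Kmin-\frac14\Kmax\Big).
\end{align*}
By hypothesis the last expression exceeds $-\Theta$. Lemma 4.1 now shows that $M$ has positive complex sectional curvature.

If $M$ is compact, it is diffeomorphic to a spherical space form, by Theorem 3.1 for $n\ge3$ and by Gauss--Bonnet for $n=2$. If not, we use the fact that a complete noncompact manifold of positive sectional curvature is diffeomorphic to $\mathbb R^n$ \cite{GM,CG}.\done

\head{Proof of Theorem 1.2.} The hypothesis says that $\inf_M(c+\Theta)>0$. By Lemma 4.1 all complex sectional curvatures of $M$ are at least $c+\Theta$, so $M$ is compact by Bonnet--Myers. If $n=2$, then $M$ is an oriented surface of positive curvature, hence $S^2$ by Gauss--Bonnet. If $n\ge3$, then $M$ carries a metric of constant positive curvature by Theorem 3.1, and it is simply connected by Lemma 4.2. It is therefore diffeomorphic to $S^n$.\done

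We recall from \cite{XG} why the bound cannot be raised.

\head{Example 4.1.} The cylinder $S^{n-1}\times\mathbb R\subset\mathbb R^{n+1}$ has $S=\frac{n^2H^2}{n-1}$. In the unit sphere, the product $S^1\times S^{n-1}$ with principal curvatures $t,-1/t,\dots,-1/t$ has $S-\frac{n^2H^2}{n-1}-2=\frac{n-2}{n-1}t^2$, which tends to $0$ with $t$.

\head{Proof of Theorem 1.3.} Since $\scal=n(n-1)c+n^2H^2-S$, the bracket in the definition of $I(M)$ equals $2(c+\Theta)$. So $I(M)>0$ provides an isometric embedding to which Theorem 1.2 applies.\done

\end{document}
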